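\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Mean curvature of biharmonic hypersurfaces]{Quantization of the mean curvature of biharmonic hypersurfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmu\c s, Montaldo and Oniciuc conjectured that the proper biharmonic hypersurfaces of $\Sp^{n+1}$ are the small hypersphere and the generalized Clifford tori, so that their mean curvature $|H|$ takes only the values $1-2k/n$. For complete hypersurfaces with constant mean curvature, we prove the conjecture at both ends of the range of $|H|$. For every $K$, it holds when $|H|\ge 1-2K/n$ and $n$ is large in terms of $K$. In every dimension, it holds when $|H|\ge 1-4/n$ and when $|H|\le 1/(5\sqrt n)$. For $n\le7$ no restriction on $H$ is needed.
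\end{abstract}

\maketitle

\section{Introduction}
Biharmonic maps, proposed by Eells and Lemaire \cite{EL}, are the critical points of
\[
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2dv_g,
\]
where $\tau(\phi)$ denotes the tension field. A submanifold is {\em biharmonic} if its isometric immersion is such a map. It is {\em proper biharmonic} if, in addition, it is not minimal.

B. Y. Chen \cite{Chen} conjectured that Euclidean spaces contain no proper biharmonic submanifolds. For hypersurfaces, this conjecture and its hyperbolic analogue were proved in 2026; see Fu, Hong and Yang \cite{FHY}, the work of Abraham cited there, and Wang \cite{Wang}. Among space forms, the classification of biharmonic hypersurfaces is therefore a problem about the sphere. The known proper examples in the unit sphere $\Sp^{n+1}$ are
\[
\Sp^n(\tfrac1{\sqrt2})\quad\text{and}\quad
\Sp^k(\tfrac1{\sqrt2})\times\Sp^{n-k}(\tfrac1{\sqrt2}),\quad 1\le k<\tfrac n2,
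\]
see \cite{Jiang}, \cite{CMO}. Their mean curvatures are $|H|=1-2k/n$, with $k=0$ for the hypersphere. We call a hypersurface {\em standard} if its image is congruent to an open part of one of them. In 2008, Balmu\c s, Montaldo and Oniciuc \cite{BMO08} formulated the following conjecture.

{\bf Classification conjecture}: {\em Every proper biharmonic hypersurface in $\Sp^{n+1}$ is standard}.

It has been confirmed, among other cases, for:
\begin{itemize}
\item surfaces in $\Sp^3$ \cite{CMO} and compact hypersurfaces in $\Sp^4$ \cite{BMO10};
\item hypersurfaces with at most two distinct principal curvatures \cite{BMO08} (for three, see \cite{AFO});
\item isoparametric hypersurfaces \cite{IIU};
\item hypersurfaces with constant mean curvature and non-negative sectional curvature, see \cite{BMO12}.
\end{itemize}

The problem splits into two parts. The first is to show that the mean curvature is constant (CMC). When the scalar curvature is constant, this was done by Fu and Hong \cite{FH} for at most six distinct principal curvatures, and by Maeta and Ou \cite{MO} for compact hypersurfaces. The second part, recorded as open in \cite[Remark 1.2]{FH}, is to classify the CMC solutions. These are exactly the hypersurfaces with constant $H\ne0$ whose Weingarten operator satisfies $|A|^2=n$. Thus the second part is a case of the generalized Chern conjecture.

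In general dimension, little is known even about the possible values of $H$. By Balmu\c s and Oniciuc \cite{BO}, $|H|\in(0,1-2/n]\cup\{1\}$, and the values $1$ and $1-2/n$ occur only for standard hypersurfaces. For complete hypersurfaces, Nistor \cite{Nistor} excluded an interval immediately below $1-2/n$. Recently, the CMC assumption was removed for $|H|\ge1-2/n$ in \cite{FHY}, and the standard examples were shown to be rigid under small $C^4$ perturbations in \cite{Wang}.

Our main result is that, in high dimension, any prescribed number of the predicted gaps occur, and the values between them determine the hypersurface. All hypersurfaces are connected and immersed.

\begin{theorem}\label{main}
For every $K\ge1$ there is an integer $n_0(K)$ with the following property. Let $M^n$ be a complete CMC proper biharmonic hypersurface in $\Sp^{n+1}$ with $n\ge n_0(K)$. If $|H|\ge 1-2K/n$, then $M^n$ is standard. In particular, $n(1-|H|)$ is an even integer.
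\end{theorem}

We complement it with explicit results, the first two of which hold in every dimension.

\begin{theorem}\label{explicit}
A complete CMC proper biharmonic hypersurface $M^n$ in $\Sp^{n+1}$ is standard in each of the following cases:
\[
{\rm(A)}\ \ |H|\ge 1-\frac4n;\qquad
{\rm(B)}\ \ |H|\le\frac1{5\sqrt n};\qquad
{\rm(C)}\ \ n\le7.
\]
\end{theorem}

Case (A) gives the entire second gap $(1-4/n,1-2/n)$. Case (B) shows that the least possible value of $|H|$ is $1/n$ for odd $n\ge25$ and $2/n$ for even $n\ge100$. The starting point of the proofs is a sharp curvature estimate.

\begin{theorem}\label{bound}
Let $M^n$ be a complete CMC proper biharmonic hypersurface in $\Sp^{n+1}$, oriented so that $H>0$. Then all principal curvatures are at most $1$. If one of them equals $1$ at some point, then $M^n$ is standard.
\end{theorem}

Thus a counterexample carries a positive definite Codazzi tensor $C=(I-A)/2$. Under the hypothesis of Theorem \ref{main}, its trace is at most $K$. We prove a logarithmic gradient estimate for $C$ which, after scaling, is independent of the dimension (Lemma \ref{grad}). We then average the functions $\eta\log\det(I+C/\eta)$ over many scales $\eta$ and deduce that $C$ is close to a projection (Lemma \ref{small}). Finally, we show that $C$ cannot be close to a projection without being one. Theorem \ref{explicit} builds on the methods of Peng--Terng \cite{PT} and Yang--Cheng \cite{YC} for minimal hypersurfaces.

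By \cite[Theorem 1.2]{FHY}, a biharmonic hypersurface of $\Sp^{n+1}$, $n\ge4$, is CMC if $H^2\ge 4(n-1)/(n(n+8))$ at one point. Hence:

\begin{corollary}
A complete biharmonic hypersurface $M^n$ in $\Sp^{n+1}$ is standard if $n\ge8$ and $|H|\ge1-4/n$ at one point. The same holds if $|H|\ge1-2K/n$ at one point and $n$ is sufficiently large in terms of $K$.
\end{corollary}

Likewise, the results of \cite{FH} and \cite{MO} quoted above give:

\begin{corollary}
A complete proper biharmonic hypersurface with constant scalar curvature in $\Sp^{n+1}$, $n<7$, is standard. For compact hypersurfaces, Theorems \ref{main} and \ref{explicit} hold with constant scalar curvature in place of constant mean curvature.
\end{corollary}

\begin{remark}
We do not prove the full conjecture. For large $n$ the middle range of $|H|$ remains open. Moreover, Lemma \ref{small} gains only a factor $\log\log n$, so our $n_0(K)$ is very large.
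\end{remark}

Section 2 collects the basic equations. Section 3 contains the lemmas and the proof of Theorem \ref{bound}. Theorems \ref{main} and \ref{explicit} are proved in Sections 4 and 5.

\section{Preliminaries}

We use the sign convention $\Delta={\rm div}\,{\rm grad}$. A hypersurface $M^n$ in $\Sp^{n+1}$ is biharmonic exactly when
\[
\Delta H=(|A|^2-n)H,\qquad 2A\,{\rm grad}\,H+nH\,{\rm grad}\,H=0,
\]
see \cite{BMO08}. From now on $M$ is complete, CMC and proper biharmonic, and is oriented by its mean curvature vector. Then
\begin{equation}\label{basic}
h:=\tr A=nH\ \text{ is a positive constant},\qquad |A|^2=n.
\end{equation}

At a given point we use an orthonormal basis with $Ae_i=\lambda_ie_i$. Covariant derivatives are written $A_{ijk}$ and $A_{ijkl}$. By the Codazzi equation, $A_{ijk}$ is totally symmetric. The Gauss equation reads
\[
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+A_{ik}A_{jl}-A_{il}A_{jk},
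\]
so the Ricci identity becomes
\begin{equation}\label{ricci}
A_{ijkl}-A_{ijlk}=t_{ij}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),\qquad
t_{ij}=\lambda_j(\lambda_i^2-1)-\lambda_i(\lambda_j^2-1).
\end{equation}
Put $Q_{kl}=\sum_{i,j}A_{ijk}A_{ijl}$. Differentiating \eqref{basic} gives
\begin{equation}\label{traces}
\sum_iA_{iik}=\sum_i\lambda_iA_{iik}=\sum_iA_{iikl}=0,\qquad
\sum_i\lambda_iA_{iikl}=-Q_{kl}.
\end{equation}
We introduce the operator $\square=\sum A_{ij}\nabla_i\nabla_j$ and the functions
\[
m=h-\tr A^3=\sum_i(1-\lambda_i)(1+\lambda_i)^2,\qquad
D=\tr A^4-n=\sum_i(\lambda_i^2-1)^2.
\]
To a triple of indices $(i,j,k)$ we attach the numbers
\[
p=\lambda_i+\lambda_j+\lambda_k,\qquad r=\lambda_i^2+\lambda_j^2+\lambda_k^2,\qquad z=2r-p^2.
\]
The following identities are of Simons and Peng--Terng type, cf. \cite{PT}.

\begin{lemma}
We have
\begin{gather}
\Delta A=h(A^2-I),\qquad \square A=-Q+n(A^2-I)+mA,\qquad |\nabla A|^2=hm,\label{simons}\\
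\Delta A_{ijk}=(n+3+hp-z)A_{ijk}.\label{third}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{ricci}, $A_{kljj}=A_{jjkl}+\delta_{kl}t_{kj}$. Summing over $j$ with weights $1$ and $\lambda_j$, and using \eqref{traces}, we get the first two formulas. The third follows from $\Delta|A|^2=0$. Commuting derivatives twice gives
\begin{align*}
\Delta A_{ijk}={}&(\Delta A)_{ijk}+2\sum_{a,l}(A_{ajl}R_{aikl}+A_{ial}R_{ajkl})+\sum_{a,l}A_{ija}R_{alkl}\\
&+\sum_{a,l}(A_{aj}R_{aikl,l}+A_{ia}R_{ajkl,l}).
\end{align*}
In view of \eqref{traces}, the four terms on the right equal $A_{ijk}$ multiplied respectively by
\[
h(\lambda_i+\lambda_j),\quad 4+2\lambda_k(\lambda_i+\lambda_j),\quad n-1+h\lambda_k-\lambda_k^2,\quad -(\lambda_i-\lambda_j)^2.
\]
These factors add up to $n+3+hp-z$.
\end{proof}

Let $C=(I-A)/2$, with eigenvalues $c_i=(1-\lambda_i)/2$, and put
\[
\kappa=\frac{n-h}2,\qquad T=\nabla C,\qquad \cL=\sum C_{ij}\nabla_i\nabla_j=\frac12(\Delta-\square).
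\]
The condition $H\ge1-2K/n$ means $\kappa\le K$. Equations \eqref{basic} and \eqref{simons} become
\begin{gather}
\tr C=\tr C^2=\kappa,\qquad m=8\sum_ic_i(1-c_i)^2,\qquad |T|^2=\frac{hm}4,\label{Calg}\\
\Delta C=2h(C-C^2),\qquad
\cL C=-\frac Q4+\frac m4(I-2C)-2\kappa(C-C^2).\label{Ceq}
\end{gather}
For a triple $(i,j,k)$ we also write
\[
s=c_i+c_j+c_k,\qquad Z=2(c_i^2+c_j^2+c_k^2)-s^2,
\]
so that $p=3-2s$ and $z=4s+4Z-3$.

Since $M$ may be non-compact, we shall apply the maximum principle on limits of $M$. As $|A|$ is bounded, $M$ is locally a graph over balls of uniform size. Schauder estimates for the CMC equation then bound all covariant derivatives of $A$. The injectivity radius has a positive lower bound, because the sectional curvature is bounded and geodesics have bounded curvature in $\mathbb R^{n+2}$. By the Cheeger--Gromov and Arzel\`a--Ascoli theorems, for any points $x_j\in M$ the pointed immersions $(M,x_j)$ subconverge smoothly to a complete hypersurface satisfying \eqref{basic}. We call it a {\em limit} of $M$. The values of $(A,\nabla A)$ on a limit are limits of their values on $M$. Taking a maximizing sequence, we obtain:

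\begin{lemma}\label{limit}
Let $f$ be a continuous $O(n)$-invariant function of $A$, $\nabla A$ and possibly a unit tangent vector. Then there is a limit of $M$ on which $f$ attains its maximum, and this maximum equals $\sup_Mf$.
\end{lemma}

A {\em maximum point} of $f$ will always mean a point provided by this lemma.

\section{Some lemmas}

The first lemma contains Theorem \ref{bound}. Its proof follows Hamilton's maximum principle for tensors \cite{Ham86}.

\begin{lemma}\label{positive}
We have $C\ge0$. If $\det C$ or $m$ vanishes at some point, then $M$ is standard.
\end{lemma}
\begin{proof}
At a maximum point of the largest principal curvature $\lambda$, extend a unit eigenvector $e$ by parallel transport along radial geodesics. Then $0\ge\Delta(A(e,e))=h(\lambda^2-1)$. Hence $C\ge0$.

Suppose that $Ce=0$ for a unit vector $e$ at a point $x\in M$. Along the geodesic with initial velocity $w$, extend $e$ and another vector $v$ in parallel. The function $C(e+tv,e+tv)$ is non-negative and vanishes at $t=0$, so
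\[
(\nabla^2_{w,w}C)(e,e)+4T(e,v,w)+2C(v,v)\ge0.
\]
Taking $v=0$ and using $(\Delta C)(e,e)=0$, we see that the first term vanishes for all $w$. Rescaling $v$ then gives $T(e,\cdot,\cdot)=0$. The second equation of \eqref{Ceq}, evaluated on $(e,e)$, yields $m(x)=0$. Conversely, if $m(x)=0$, then all $c_i(x)$ belong to $\{0,1\}$, and some of them vanish because $\kappa<n$.

The least eigenvalue $c$ of $C$ satisfies $\Delta c\le2hc$ in the sense of upper barriers. By the strong maximum principle \cite{Calabi}, if $c$ vanishes somewhere, then it vanishes everywhere. In that case $m\equiv0$, so $\nabla A=0$ and $A^2=I$. A hypersurface of the sphere with parallel $A$ is an open part of a hypersphere or of a product of two spheres \cite{Lawson}. The condition $A^2=I$ fixes the radii, and $M$ is standard.
\end{proof}

\begin{lemma}\label{inf}
If $M$ is not standard, then $\kappa>1$ and $\inf_Mm>0$.
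\end{lemma}
\begin{proof}
If $\kappa\le1$, then $0\le c_i\le1$ and $\sum c_i(1-c_i)=0$, so $m=0$. Hence $\kappa>1$.

If $\inf m=0$, then $m$ vanishes at a point of a limit $M'$, which is standard by Lemma \ref{positive}. Thus $\kappa$ is an integer with $2\le\kappa<n-\kappa$, and $M'$ is the simply connected compact manifold $\Sp^\kappa\times\Sp^{n-\kappa}$. Having a compact pointed limit, $M$ is itself compact. Therefore $m$ vanishes somewhere on $M$, contrary to Lemma \ref{positive}.
\end{proof}

{\em In the rest of the paper we assume that $M$ is not standard.} Then $m>0$ and $C>0$ on $M$ and on all its limits. For a function $f$ of triples of indices, define its average at a point by
\[
\av f=\frac1{hm}\sum_{i,j,k}f(i,j,k)A_{ijk}^2.
\]
We also put $u=\big((n+h^2)D-m^2\big)/(hm)$. By the Cauchy--Schwarz inequality $m^2\le nD$, so $u\ge0$.

\begin{lemma}
At every point,
\begin{gather}
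\Delta m=-3hD-2hm\av p,\qquad \square m=-3(nD-m^2)-hm(3-\av z),\label{dm}\\
\cL m=3\kappa D-\tfrac32m^2-2hm\av Z,\label{Lm}\\
n+3+\av{2hp-z}+\frac32u+\frac{3hD}{2(n+4)m}\le0.\label{bochner}
\end{gather}
In particular,
\begin{equation}\label{bochnerC}
4\av{(h+1)s+Z}\ge n+6h+6+\tfrac32u.
\end{equation}
\end{lemma}
\begin{proof}
We have $(\tr A^3)_{kk}=3\sum_i\lambda_i^2A_{iikk}+3\sum_{i,j}(\lambda_i+\lambda_j)A_{ijk}^2$. Together with \eqref{simons}, this gives \eqref{dm} and hence \eqref{Lm}. Applying $\Delta$ to $|\nabla A|^2=hm$ and using \eqref{third} and \eqref{dm}, we get
\begin{equation}\label{exact}
|\nabla^2A|^2+hm\big(n+3+\av{2hp-z}\big)+\tfrac32h^2D=0.
\end{equation}
Let $U$ be the total symmetrization of $\nabla^2A$. For $i<j$, the six components of $\nabla^2A-U$ with indices $i,i,j,j$ equal $\pm t_{ij}/2$. By Lagrange's identity,
\[
|\nabla^2A-U|^2\ge\frac32\sum_{i<j}t_{ij}^2=\frac32(nD-m^2).
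\]
The contraction of $U$ over two indices is the trace-free tensor $Y=\frac h2(A^2-I)$. Let $W$ be the sum of the six tensors obtained from $\delta_{ij}Y_{kl}$ by permuting indices. The inner product of $U$ and $W$ is $6|Y|^2$, and $|W|^2=6(n+4)|Y|^2$. Hence
\[
|U|^2\ge\frac{6|Y|^2}{n+4}=\frac{3h^2D}{2(n+4)}.
\]
Inserting both bounds into \eqref{exact} proves \eqref{bochner}. Finally, \eqref{bochnerC} follows from $2hp-z=6h+3-4(h+1)s-4Z$.
\end{proof}

\begin{lemma}\label{maxm}
At a maximum point of $m$ we have $h\av Z\ge-\frac34m$. If moreover $\lambda_i\ge-h$ there for all $i$, then
\begin{equation}\label{key}
\av{(h+1)s+Z}\ge2h+\kappa+\tfrac32.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows from $\cL m\le0$ and \eqref{Lm}. If $hI+A\ge0$, then also $h\Delta m+\square m\le0$. By \eqref{dm}, this says $3u+3+\av{2hp-z}\ge0$. Comparing with \eqref{bochner}, we find $\frac32u\ge n$. Now use \eqref{bochnerC} and $n=h+2\kappa$.
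\end{proof}

For the next two lemmas and in Section 4, we fix $K\ge1$ and assume that $\kappa\le K$ and that $n$ is large in terms of $K$. The positive constants $K_1,K_2,\ldots$ and all implied constants depend only on $K$. We have
\begin{equation}\label{crude}
0<c_i\le\sqrt K,\quad m\le8K^2,\quad \tfrac n2\le h\le n,\quad Z\le3K,\quad \av s\ge1.
\end{equation}
Here the last inequality comes from \eqref{bochnerC}.

The following estimate is a tensor analogue of Hamilton's gradient estimate for bounded positive solutions of the heat equation \cite{Ham93}.

\begin{lemma}\label{grad}
Let $0<\eta\le\sqrt K$ and $C_\eta=C+\eta I$. For all tangent vectors $v,v'$ and every unit vector $w$,
\begin{equation}\label{gradest}
T(v,v',w)^2\le K_1h\log(6K/\eta)\,C_\eta(v,v)\,C_\eta(v',v').
\end{equation}
\end{lemma}
\begin{proof}
For a unit vector $e$, put $\psi=C_\eta(e,e)$ and $X=T(e,e,\cdot)/\psi$. Let $\Lambda=\sup|X|<\infty$. The norm of a symmetric bilinear form with respect to the inner product $C_\eta$ is determined by its values on the diagonal. Therefore
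\begin{equation}\label{polar}
T(v,v',w)^2\le\Lambda^2|w|^2C_\eta(v,v)C_\eta(v',v'),
\end{equation}
and it remains to estimate $\Lambda$.

By \eqref{third}, $\Delta T_{ijk}=\big(n+6+3h-(2h+4)s-4Z\big)T_{ijk}$. So $(\Delta T)(e,e,w)$ is a linear combination, with coefficients $O(h)$, of the terms $T(C^ae,C^be,C^cw)$ with $a+b+c\le2$. Since $C_\eta(C^ae,C^ae)\le K^a\psi$, it follows from \eqref{polar} and \eqref{Ceq} that
\[
|(\Delta T)(e,e,\cdot)|\le K_2h\Lambda\psi,\qquad |(\Delta C)(e,e)|\le K_2h\psi.
\]

Consider a maximum point $(x,e)$ of $G=|X|^2+8K_2h\log\psi$, and extend $e$ by radial parallel transport. At $x$ we have $\nabla e=0$, $\Delta e=0$ and $\nabla\psi=\psi X$. Hence, at this point,
\[
(\Delta+2\nabla_X)X=\frac{(\Delta T)(e,e,\cdot)}\psi-\frac{\Delta\psi}\psi X,\qquad
(\Delta+2\nabla_X)\log\psi=\frac{\Delta\psi}\psi+|X|^2.
\]
It follows that
\[
0\ge(\Delta+2\nabla_X)G\ge-4K_2h\Lambda^2+8K_2h\big(|X|^2-K_2h\big),
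\]
that is, $|X|^2\le\frac12\Lambda^2+K_2h$ at $(x,e)$. Since $G$ is maximal there and $\eta\le\psi\le2\sqrt K$ everywhere,
\[
\Lambda^2\le\tfrac12\Lambda^2+K_2h+8K_2h\log(2\sqrt K/\eta).
\]
This proves \eqref{gradest}.
\end{proof}

\begin{lemma}\label{small}
We have $\sup_Mm=O(1/\log\log n)$.
\end{lemma}
\begin{proof}
For $0<\eta\le\frac12$ put
\[
F_\eta=\eta\log\det(I+C/\eta),\qquad \Theta=CC_\eta^{-1},\qquad
G_k=C_\eta^{-1/2}(\nabla_kC)C_\eta^{-1/2}.
\]
Since $\eta C_\eta^{-1}=I-\Theta$ and $\tr\cL C=0$,
\begin{equation}\label{LF}
\cL F_\eta=-\tr(\Theta\cL C)-\eta\sum_kc_k|G_k|^2.
\end{equation}
We have $C/(1+\sqrt K)\le\Theta\le I$, $\tr\Theta\le K/\eta$ and $\tr(CQ)=hm\av s/3$. Hence \eqref{Ceq} and \eqref{crude} give
\begin{equation}\label{first}
-\tr(\Theta\cL C)\ge\frac14\tr(\Theta Q)-\frac m4\tr\Theta-2\kappa^2\ge\frac{hm}{K_3}-\frac{K_4}\eta.
\end{equation}

To bound the last term of \eqref{LF}, let $g$ be a unit eigenvector of $G_k$. Put $v=C_\eta^{-1/2}g$ and $\gamma=C(v,v)=\Theta(g,g)\in(0,1)$. The eigenvalue of $g$ is $T(v,v,e_k)$, and $|v|^2\le1/\eta$. Apply Lemma \ref{grad} with $\gamma/|v|^2$ in place of $\eta$:
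\[
T(v,v,e_k)^2\le4K_1h\gamma^2\log\frac{6K}{\eta\gamma}\le K_5h\gamma^{3/2}\log\frac1\eta.
\]
By convexity, $\gamma^{3/2}\le\Theta^{3/2}(g,g)$. Summing over an orthonormal basis of eigenvectors of $G_k$, and then over $k$, we obtain
\begin{equation}\label{second}
\eta\sum_kc_k|G_k|^2\le KK_5\,h\,\eta\log\frac1\eta\;\sum_i\Big(\frac{c_i}{c_i+\eta}\Big)^{3/2}.
\end{equation}

Now we average over $\eta$. Define
\[
F=\int_{1/n}^{1/2}\frac{F_\eta\,d\eta}{\eta\log(1/\eta)},\qquad
\omega=\int_{1/n}^{1/2}\frac{d\eta}{\eta\log(1/\eta)}=\log\log n-\log\log2.
\]
Observe that $\int_0^\infty(c/(c+\eta))^{3/2}d\eta=2c$ and $\int_{1/n}^{1/2}\eta^{-2}d\eta\le n\le2h$. Thus \eqref{LF}--\eqref{second} yield
\[
\cL F\ge h\Big(\frac{\omega m}{K_3}-K_6\Big).
\]
Using $\log(1+t)\le\min\{t,\sqrt t\}$ and \eqref{Calg}, we also have
\[
0\le F_\eta\le\sum_{c_i\le1/2}c_i+\sum_{c_i>1/2}\sqrt{\eta c_i}\le\frac m2+K\sqrt{2\eta},
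\]
so that $0\le F\le\frac12\omega m+K_7$.

By \eqref{Lm} and \eqref{crude}, $\cL m\ge-K_8hm$. Take $\varepsilon=1/(2K_3K_8)$. At a maximum point of $F+\varepsilon\omega m$, we get
\[
0\ge\cL(F+\varepsilon\omega m)\ge h\Big(\frac{\omega m}{2K_3}-K_6\Big).
\]
So $\omega m=O(1)$ at that point, and the maximum of $F+\varepsilon\omega m$ is $O(1)$. As $F\ge0$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}
Suppose that non-standard hypersurfaces with $\kappa\le K$ exist in arbitrarily large dimensions. By Lemma \ref{small}, $\mu:=\sup m$ tends to $0$ as $n\to\infty$. By \eqref{Calg}, every eigenvalue of $C$ is then either {\em small}, $c_i\le\mu$, or {\em large}, $|c_i-1|\le\sqrt\mu$. We use the same words for the indices. There are at most $2K$ large indices, and the eigenvectors with small eigenvalues span a smooth subbundle $E$.

{\bf Step} 1. {\em All small eigenvalues are at most $\mu/h$.}

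Consider a maximum point of the largest small eigenvalue. Denote its value by $b$ and its unit eigenvector by $e_1$. Extend $e_1$ to a section $e$ of $E$ by radial parallel transport for the connection induced on $E$. At the given point,
\[
\nabla_ke=-\sum_{a\ {\rm large}}\frac{T_{1ak}}{c_a-b}\,e_a.
\]
The function $\varphi=C(e,e)$ has a local maximum there, and
\[
0\ge\varphi_{kk}=C_{11kk}-2\sum_{a\ {\rm large}}\frac{T_{1ak}^2}{c_a-b}.
\]
Multiply by $\frac54-c_k>0$ and sum over $k$. By \eqref{Ceq},
\[
0\ge\frac52hb(1-b)-\frac\mu4+\sum_{j,k}T_{1jk}^2-\sum_{a\ {\rm large}}\sum_k\frac{2(\frac54-c_k)}{c_a-b}\,T_{1ak}^2.
\]
If $k$ is large, the coefficient in the last sum is $\frac12+o(1)$, so these terms are absorbed by $\sum T_{1jk}^2$. For the remaining terms, Lemma \ref{grad} with $\eta=b$ and $w=e_a$ gives
\[
\sum_{k\ {\rm small}}T_{1ka}^2\le4K_1hb^2\log(6K/b)=o(hb).
\]
Hence $(\frac52-o(1))hb\le\mu/4$, which proves the claim.

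{\bf Step} 2. {\em We have $\log(1/\mu)=O(\log n)$.}

From now on we work at a maximum point of $m$. Since $\lambda_i\ge1-2\sqrt K\ge-h$, both parts of Lemma \ref{maxm} apply. Adding them and using $\kappa>1$, we obtain, for large $n$,
\begin{equation}\label{sZ}
\av{s+Z}\ge\frac{2h+\frac52-\frac34\mu}{h+1}\ge2+\frac1{4(h+1)}.
\end{equation}
On the other hand, a triple with exactly $l$ large entries satisfies
\begin{equation}\label{types}
s+Z=l(3-l)+O(\sqrt\mu).
\end{equation}
As $l(3-l)\le2$, it follows that $1/h=O(\sqrt\mu)$. This proves the claim.

{\bf Step} 3. Apply Lemma \ref{grad} with $\eta=\mu/h$. By Steps 1 and 2, for any indices $j$ and $a$,
\[
\sum_{i\ {\rm small}}T_{ija}^2=O\big(h\,\eta\,(c_j+\eta)\log n\big).
\]
We sum over all $j$ and over the large $a$. Since $\sum_j(c_j+\eta)=O(1)$, the triples with $l=1$ or $l=2$ contribute $O(\mu\log n)$ to $|T|^2$. But $|T|^2=h\mu/4$ at our point, and $l(3-l)=0$ for all other triples. So \eqref{types} gives
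\[
\av{s+Z}=O\Big(\frac{\log n}n\Big)+O(\sqrt\mu)\longrightarrow0.
\]
This contradicts \eqref{sZ}, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{explicit}}
We continue to assume that $M$ is not standard. By Lemma \ref{inf}, $\kappa>1$, so $n\ge3$ and $H<(n-2)/n$. Case C is proved independently of the other two, so in Cases A and B we may suppose that $n\ge8$.

\medskip
{\bf Case} A. Here $1<\kappa\le2$ and $h\ge4$. We work at a maximum point of $m$ and order the eigenvalues so that $c_1\ge c_2\ge\cdots>0$. By \eqref{Calg}, $c_2<1<c_1\le\sqrt2$. In particular, \eqref{key} holds.

Fix an index $l$ and put $t_i=T_{iil}$. Let $w_l=1$ and $w_i=3$ for $i\ne l$; this is the number of permutations of $(i,i,l)$. We claim that
\begin{equation}\label{claim}
\sum_iP_it_i^2\ge0,\qquad\text{where}\quad P_i=w_i(\kappa-c_l-2c_i).
\end{equation}
The gradients of $\tr C^2$ and $\tr C^3=\kappa+m/8$ vanish at our point, so $\sum c_it_i=\sum c_i^2t_i=0$. With $\delta=c_1-c_2$, this gives
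\[
t_1=\sum_{i\ge3}\alpha_it_i,\quad t_2=-\sum_{i\ge3}\beta_it_i,\qquad
\alpha_i=\frac{c_i(c_2-c_i)}{c_1\delta},\quad \beta_i=\frac{c_i(c_1-c_i)}{c_2\delta}.
\]
Put $\sigma=\sum_{i\ge3}c_i$. The condition $\kappa\le2$ reads $(\sum c_i)^2\le2\sum c_i^2$. It implies
\[
\delta^2\ge2(c_1+c_2)\sigma-\sum_{i\ge3}c_i^2\ge2c_1\sigma.
\]
Consequently $c_2\delta^2-c_i(c_1-c_i)^2=(c_2-c_i)(\delta^2-2c_1c_i+c_2c_i+c_i^2)\ge0$ for $i\ge3$. With $y=\sigma/c_2$, we obtain
\begin{equation}\label{alphabeta}
\alpha_i^2\le\frac{c_i}\sigma\cdot\frac{c_i(c_2-c_i)^2}{2c_1^3},\qquad \beta_i^2\le\frac{c_i}\sigma\,y.
\end{equation}
Let $N_j=\max\{-P_j,0\}$ for $j=1,2$. By the Cauchy--Schwarz inequality, \eqref{claim} follows once we show that
\begin{equation}\label{enough}
N_1\alpha_i^2+N_2\beta_i^2\le\frac{c_i}\sigma P_i\qquad(i\ge3).
\end{equation}

Suppose first that $l=1$, and put $v=c_i/c_2\le\min\{1,y\}$. Then
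\[
N_1\le2c_1,\qquad N_2=3c_2(1-y)_+,\qquad P_i\ge3c_2(1-v).
\]
By \eqref{alphabeta}, it suffices to have $\frac13v(1-v)^2+y(1-y)_+\le1-v$. For $v\le\frac12$, the left side is at most $\frac1{12}+\frac14$. For $v\ge\frac12$, we use $y(1-y)_+\le v(1-v)$. So the inequality holds in both cases.

Suppose next that $l\ge2$. Then $N_1\le3c_1$ and $P_i\ge c_1-c_i$, so that $N_1\alpha_i^2\le\frac38(c_i/\sigma)P_i$. If $N_2>0$, then $l=2$ and $N_2=2c_2-c_1-\sigma\le c_2-\sigma$. In that case $y<1$ and $P_i\ge3(c_1-c_i)\ge3N_2$. Hence $N_2\beta_i^2\le\frac13(c_i/\sigma)P_i$. This proves \eqref{enough} and \eqref{claim}.

We now estimate the left side of \eqref{key}. For three distinct indices we have $s\le\kappa\le2$ and $Z\le2\kappa-s^2$, whence
\[
(h+1)s+Z\le(h-2)s+\tfrac94+2\kappa\le2h+\kappa+\tfrac14.
\]
The other triples are grouped into the permutations of $(i,i,l)$ with $l$ fixed. On such a group, $Z=3c_l^2-2c_ls$. By \eqref{claim}, the weighted mean of $s$ over the group is at most $\kappa\le2$. So the weighted mean of $(h+1)s+Z$ is at most
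\[
2(h+1-2c_l)+3c_l^2\le2h+8-4\sqrt2<2h+\kappa+\tfrac32.
\]
These two bounds contradict \eqref{key}.

\medskip
Cases B and C use a different test function. By \eqref{simons},
\begin{align*}
\Delta D&=4h\sum_i\lambda_i^3(\lambda_i^2-1)+4\sum_{i,j,k}(\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2)A_{ijk}^2\\
&=4h\sum_i\lambda_i(\lambda_i^2-1)^2+hm\big(2\av r+\tfrac23\av{p^2}-4\big).
\end{align*}
Let $B$ be a constant, and consider a maximum point of $D-(B-h)m$. Its Laplacian there is non-positive. We bound $2\av r=\av z+\av{p^2}$ from below by \eqref{bochner}, and use \eqref{dm} and $\frac53p^2+2Bp\ge-\frac35B^2$. The result is
\begin{equation}\label{spectral}
\sum_i(L+4\lambda_i)(\lambda_i^2-1)^2-\frac{3m^2}{2h}+\Big(n-1-\frac35B^2\Big)m\le0,
\end{equation}
where $m>0$ and
\[
L=3B+\frac{3n}{2h}-\frac{3(n+3)}{2(n+4)}h.
\]
We write $V=\sum(\lambda_i-H)^2=n(1-H^2)$.

\medskip
{\bf Case} B. Here $h\le\sqrt n/5$. Put
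\[
d=m/V,\qquad \psi_i=\lambda_i^2-1+d(\lambda_i-H),\qquad R=\sum_i\psi_i^2.
\]
Then $\sum\psi_i=\sum\lambda_i\psi_i=0$ and $\sum\lambda_i^2\psi_i=R$. Also $\sum(\lambda_i-H)^3=-V(d+2H)$. It follows that
\begin{gather*}
D=R+dm,\qquad u=(h+H)d+\Big(\frac nh+h\Big)\frac Rm,\\
\sum_i\lambda_i(\lambda_i^2-1)^2=\sum_i\lambda_i\psi_i^2-2dR-md(d+H).
\end{gather*}
Okumura's inequality \cite{Okumura} states that $|\sum(\lambda_i-H)^3|\le(n-2)V^{3/2}/\sqrt{n(n-1)}$. It gives $d\le(n-2)/\sqrt{n-1}$, so that $t:=d/\sqrt n\le1-1/n$.

To bound $t$ from below, insert $\av r\le3\sqrt R+3-d(\av p-3H)$ and $\av{p^2}\ge\av p^2$ into \eqref{bochner}:
\[
n-3+\tfrac32(h+H)d-6Hd+\av p^2+2(h+d)\av p\le6\sqrt R-\frac{3nR}{2hm}\le\frac{6hm}n\le6hd.
\]
Hence $n-3\le(h+d)^2+\frac92(h+H)d$. If $t\le\frac14$, this would give $n-3\le0.4275\,n+0.225$, which is false for $n\ge8$. Therefore $\frac14<t\le1-\frac1n$.

Now choose $B=1.7\sqrt n$. Since $\lambda_i\ge-\sqrt n$ and $L\ge3B+\frac32(\frac nh-h)\ge12.3\sqrt n$, inequality \eqref{spectral} implies
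\[
n-1-\tfrac35B^2+\big(3B-\tfrac32h-\tfrac52H\big)d-4d^2+\big(12.3\sqrt n-4\sqrt n-8d\big)\frac Rm\le0.
\]
The last term is non-negative. Dividing by $n$, we find
\[
-0.734+4.8\,t-4t^2-\frac{2+t}{2n}\le0.
\]
The left side is concave in $t$. At $t=\frac14$ it equals $0.216-1.125/n>0$. At $t=1-\frac1n$ it is at least $0.066+1.7/n-4/n^2>0$. This is a contradiction.

\medskip
{\bf Case} C. Here $3\le n\le7$. Choose $B>0$ with $9B^2=15(n-1)$, so that the last term of \eqref{spectral} vanishes. Put $\rho=\sqrt{1-H^2}$ and
\[
a=H+\frac\rho{\sqrt{n-1}},\qquad x=\rho\sqrt{n-1}-H,\qquad \nu=\frac{3n(n+3)}{2(n+4)}.
\]
The $n$-tuple $(-x,a,\ldots,a)$ has sum $h$ and sum of squares $n$. By the Cauchy--Schwarz inequality, every $\lambda_i$ is at least $-x$. Let $L'=L-4(x-a+H)$. Then
\begin{align*}
L'-\frac{3V}{2h}&=3B-\frac{4(n-2)}{\sqrt{n-1}}\,\rho-\Big(\nu-\frac{11}2\Big)H,\\
L-4x&=3B+\frac3{2H}-4\sqrt{n-1}\,\rho-(\nu-4)H.
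\end{align*}
Both numbers are positive. This follows from $\rho^2+H^2=1$, $3/(2H)>2$ and the following values, rounded to one decimal:
\[
\begin{array}{c|ccccc}
n&3&4&5&6&7\\\hline
16(n-2)^2/(n-1)+(\nu-11/2)^2&10.7&21.4&37.4&58.0&83.0\\
9B^2&30&45&60&75&90\\\hline
16(n-1)+(\nu-4)^2&32.0&49.6&71.1&96.8&126.8\\
(3B+2)^2&55.9&75.8&95.0&113.6&131.9
\end{array}
\]

For $\tau\in\mathbb R$, the function $g_\tau(\lambda)=(\lambda-\tau)^2/(L+4\lambda)$ satisfies $g_\tau'''\le0$ on $[-x,\infty)$. On this interval it therefore lies below its quadratic Hermite interpolant with nodes $-x,a,a$. Consequently,
\[
\sum_ig_\tau(\lambda_i)\le g_\tau(-x)+(n-1)g_\tau(a).
\]
The minimum of the right side over $\tau$ equals
\[
\frac{(n-1)(x+a)^2}{(n-1)(L-4x)+L+4a}=\frac V{L'}.
\]
Since $m=\sum(\lambda_i-\tau)(1-\lambda_i^2)$ for every $\tau$, the Cauchy--Schwarz inequality gives
\[
\sum_i(L+4\lambda_i)(\lambda_i^2-1)^2\ge\frac{L'm^2}V>\frac{3m^2}{2h}.
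\]
This contradicts \eqref{spectral}, and Theorem \ref{explicit} is proved. \qed

\end{document}
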